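\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pd}{\partial}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ME}[3]{\langle #1|#2|#3\rangle}

\title{The multivariate Krawtchouk polynomials from the leading terms of rotated oscillator wavefunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Genest, Vinet and Zhedanov that expresses the matrix elements of $SO(d+1)$ on the states of the isotropic oscillator in terms of the $d$-variable Krawtchouk polynomials. The generating function of these polynomials is shown to be the term of highest degree in a rotated wavefunction. The weight, the degree and the orthonormality are read off at once. No operator calculus, recursion or auxiliary model of the representation is used. The duality, the structure relations and the Krawtchouk--Tratnik specialization are then deduced for every $d$.

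\medskip
\noindent PACS numbers: 03.65.Fd, 02.20.-a\\
AMS classification scheme numbers: 33C50, 33C80, 22E46
\end{abstract}

\section{Introduction}
The purpose of this article is to show that the link between the rotation group and the multivariate Krawtchouk polynomials comes down to one comparison of leading terms. A wavefunction of the isotropic oscillator is a Gaussian times a polynomial whose leading term is a monomial. A rotation fixes the Gaussian and turns the monomial into a product of powers of linear forms. That product is the generating function by which the Krawtchouk polynomials are defined.

These polynomials were introduced by Griffiths \cite{Griffiths} as an orthogonal basis for the multinomial distribution. A subfamily made of products of univariate Krawtchouk polynomials is due to Milch \cite{Milch} and Tratnik \cite{Tratnik}. The univariate polynomials were related to $SU(2)$ by Koornwinder \cite{Koornwinder}, and the general ones to $sl_{d+1}(\mathbb{C})$ by Iliev \cite{Iliev}.

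Genest, Vinet and Zhedanov \cite{GVZ} proved that the matrix elements of a rotation between oscillator states are the polynomials of Griffiths multiplied by a square root of the multinomial weight (see also the review \cite{MTV}). Their proof, written out for $d=2$, starts from the transformation law of the creation and annihilation operators and has three stages. The weight is found by solving a system of difference equations and normalizing the solution. Polynomiality is obtained by induction from raising relations. The polynomials are finally identified by a computation with coherent states.

The shortest route that we know of in the literature uses a second model of the representation, on homogeneous polynomials. It appears in Lie-algebraic form in \cite{Iliev} and in matrix form in the work of Feinsilver \cite{Feinsilver}, who derives the orthogonality from a transposition lemma for symmetric powers. Closely related are the symmetric tensors of Diaconis and Griffiths \cite{DG} and the expansions of photon amplitudes in \cite{MF}. To reach the theorem of \cite{GVZ} in this way, one equips the second model with the Fock inner product, checks that rotations act unitarily on it, and shows that it is equivalent to the oscillator representation, as in \cite{Bargmann}.

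The proof given here stays with the wavefunctions. One identity replaces the three stages of \cite{GVZ}. Compared with the polynomial model, there is no second inner product and no equivalence to establish, and both unitarity and transposition are the change of variables $x\mapsto Rx$ in an integral. This second saving is the smaller one, since the polynomial model already gives a short proof. The only facts that we quote are the leading coefficient and the orthogonality relation of the Hermite polynomials.

The ingredients are classical, and no novelty is claimed for the formulas. The principle that a polynomial orthogonal to all those of lower degree is determined by its leading part is standard \cite{DX} and underlies the theory of Wick products \cite{Janson}. That Hermite products rotate like monomials is known in image analysis \cite{Yang}, and their transformation matrices are computed in \cite{BBP,Cvitan}. The Hermite expansion from which we start appears, in transposed form, in Section 7 of \cite{GVZ}, as an application of the theorem. Our observation is that the order can be reversed: the leading term of this expansion contains the whole theorem.

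The sections are arranged in the following way. The representation is described in Section 2. The theorem is stated and proved in Section 3, and nothing later is needed for that proof. The other properties obtained in \cite{GVZ} are then recovered: duality in Section 4, the structure relations in Section 5, the integral and addition formulas in Section 6 and the Krawtchouk--Tratnik case in Section 7. Section 8 concludes, and the Appendix compares the parameters with those of Griffiths.

\section{Representations of $SO(d+1)$ on oscillator wavefunctions}
In this section, the notation is fixed and the action of rotations on the oscillator states is recalled.

Let $d\geqslant 1$. Vectors and matrices are indexed by $0,1,\ldots,d$, and $e_0,\ldots,e_d$ are the unit vectors. The index $0$ plays the part of the index $d+1$ in \cite{GVZ}. For a vector $n$ of non-negative integers we write
\[
|n|=\sum_j n_j,\qquad n!=\prod_j n_j!,\qquad x^n=\prod_j x_j^{n_j},
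\]
and $\binom{N}{n}=N!/n!$ when $|n|=N$.

\subsection{The wavefunctions}
The Hermite polynomials satisfy \cite{KLS}
\[
H_m(t)=(2t)^m+\text{lower terms},\qquad
\int_{\mathbb{R}}e^{-t^2}H_l(t)H_m(t)\,dt=2^m m!\sqrt{\pi}\,\delta_{lm}.
\]
The oscillator state $\ket{n}$ of energy $|n|=N$ has the wavefunction
\begin{equation}
\label{Wave}
\Psi_n(x)=\frac{e^{-x\cdot x/2}\,H_n(x)}{\sqrt{2^N\pi^{(d+1)/2}\,n!}},\qquad H_n(x)=\prod_j H_{n_j}(x_j).
\end{equation}
These functions are therefore real and orthonormal in $L^2(\mathbb{R}^{d+1})$, and
\begin{equation}
\label{Leading}
\Psi_n(x)=c_N\,e^{-x\cdot x/2}\left(\frac{x^n}{\sqrt{n!}}+\text{terms of degree}<N\right),
\end{equation}
where $c_N=2^{N/2}\pi^{-(d+1)/4}$ is the same for all states of energy $N$. The span of these states is denoted by $\mathcal{V}_N$.

\subsection{The action of rotations}
The group $SO(d+1)$ is unitarily represented on $L^2(\mathbb{R}^{d+1})$ by
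\begin{equation}
\label{Rep}
(U(R)\psi)(x)=\psi(R^Tx).
\end{equation}
By \eqref{Leading}, the space $\mathcal{V}_0\oplus\cdots\oplus\mathcal{V}_N$ consists of the Gaussian times the polynomials of degree at most $N$. The operator $U(R)$ maps each of these spaces onto itself and, being unitary, preserves each $\mathcal{V}_N$.

In \cite{GVZ}, the representation is written as
\begin{equation}
\label{Exp}
U(e^B)=\exp\Big(\sum_{j,k}B_{jk}a_j^\dagger a_k\Big),\qquad
a_j^\dagger=\frac{x_j-\pd_j}{\sqrt2},\quad a_k=\frac{x_k+\pd_k}{\sqrt2},
\end{equation}
with $B$ real and antisymmetric. The two definitions agree because angular momentum generates rotations. Indeed, by antisymmetry the terms $x_jx_k$ and $\pd_j\pd_k$ cancel in the exponent, which reduces to $\sum_{j,k}B_{jk}x_j\pd_k$. By the chain rule, this is the generator of the one-parameter group $\psi(x)\mapsto\psi(e^{tB^T}x)$ on the finite-dimensional space $\mathcal{V}_N$.

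\section{The matrix elements as Krawtchouk polynomials}
In this section, the theorem of \cite{GVZ} is stated and proved for all $d\geqslant1$ and $N\geqslant0$. Throughout, $|i|=|n|=N$.

Given a matrix $u$ with $u_{j0}=u_{0k}=1$ for all $j,k$, the Krawtchouk polynomials $Q_n(i;u)$ of Griffiths are defined by
\begin{equation}
\label{Def-Q}
(uz)^i=\prod_{j=0}^d\Big(\sum_{k=0}^d u_{jk}z_k\Big)^{i_j}=\sum_{|n|=N}\binom{N}{n}Q_n(i;u)\,z^n.
\end{equation}
For $R\in SO(d+1)$, put $W_i=\ME{i}{U(R)}{Ne_0}$. The theorem consists of the following assertions.
\begin{enumerate}
\item[(a)] The amplitude is $W_i=\binom{N}{i}^{1/2}\prod_j R_{j0}^{\,i_j}$. Thus $W_i^2$ is the multinomial distribution with probabilities $p_j=R_{j0}^2$.
\item[(b)] If no $R_{j0}$ vanishes, the functions $P_n$ defined by
\begin{equation}
\label{Def-P}
\ME{i}{U(R)}{n}=W_i\,P_n(i)
\end{equation}
are polynomials in $i_1,\ldots,i_d$ of total degree exactly $n_1+\cdots+n_d$, and they are orthonormal with respect to $W_i^2$.
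\item[(c)] If moreover no $R_{0k}$ vanishes, then
\begin{equation}
\label{P-Q}
P_n(i)=\binom{N}{n}^{1/2}\prod_k\Big(\frac{R_{0k}}{R_{00}}\Big)^{n_k}\,Q_n(i;u),\qquad
u_{jk}=\frac{R_{jk}R_{00}}{R_{j0}R_{0k}}.
\end{equation}
\end{enumerate}
The hypotheses are just those needed for $P_n$ and $u$ to be defined. The other entries of $R$ may vanish.

\subsection{Comparison of leading terms}
The function $\Psi_i(Rx)$ belongs to $\mathcal{V}_N$, and its component along $\Psi_n$ is
\begin{equation}
\label{Overlap}
\int\Psi_i(Rx)\Psi_n(x)\,dx=\int\Psi_i(x)\Psi_n(R^Tx)\,dx=\ME{i}{U(R)}{n}.
\end{equation}
Hence $\Psi_i(Rx)=\sum_{|n|=N}\ME{i}{U(R)}{n}\,\Psi_n(x)$. Insert \eqref{Leading} on both sides, cancel $c_Ne^{-x\cdot x/2}$ and keep the terms of degree $N$. The result, valid for every rotation, is
\begin{equation}
\label{Key}
\boxed{\;\frac{(Rx)^i}{\sqrt{i!}}=\sum_{|n|=N}\ME{i}{U(R)}{n}\,\frac{x^n}{\sqrt{n!}}\;}
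\end{equation}

\subsection{Amplitude and generating function}
Setting $x=e_0$ in \eqref{Key} gives (a). Dividing \eqref{Key} by its value at $e_0$ gives
\begin{equation}
\label{Gen-P}
G_i(x):=\prod_j\Big(\sum_k\frac{R_{jk}}{R_{j0}}\,x_k\Big)^{i_j}=\sum_{|n|=N}\binom{N}{n}^{1/2}P_n(i)\,x^n.
\end{equation}
With $x_k=R_{00}z_k/R_{0k}$, the left side becomes $(uz)^i$. Comparison with \eqref{Def-Q} gives (c).

\subsection{Orthogonality and degree}
The matrix of $U(R)$ on $\mathcal{V}_N$ is real and unitary, so its columns are orthonormal:
\begin{equation}
\label{Ortho}
\sum_{|i|=N}W_i^2\,P_m(i)P_n(i)=\delta_{mn}.
\end{equation}
Let $s=n_1+\cdots+n_d$ and put $x_0=1$ in \eqref{Gen-P}. The $j$th factor is $(1+L_j)^{i_j}=\sum_r\binom{i_j}{r}L_j^r$, where $L_j$ is a linear form in $x_1,\ldots,x_d$ that does not depend on $i$. Hence $P_n(i)$ is a fixed linear combination of the products $\prod_j\binom{i_j}{r_j}$ with $\sum_jr_j=s$. Since $i_0=N-i_1-\cdots-i_d$, it is a polynomial of degree at most $s$ in $i_1,\ldots,i_d$.

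The $P_m$ with $m_1+\cdots+m_d<s$ are independent by \eqref{Ortho}, and there are as many of them as monomials of degree less than $s$. They therefore span the polynomials of degree less than $s$. As $P_n$ is not in their span, its degree is exactly $s$. This establishes (b) and completes the proof. \hfill$\square$

\section{Duality}
In this section, the symmetry between variables and degrees is recorded. Here and in the next two sections, formulas involving $P_n$ or $Q_n$ carry the hypotheses of (b) or (c), respectively.

By (a) and (c),
\[
\ME{i}{U(R)}{n}=\frac{N!}{R_{00}^N\sqrt{i!\,n!}}\Big(\prod_jR_{j0}^{\,i_j}R_{0j}^{\,n_j}\Big)Q_n(i;u).
\]
Exchange $i$ with $n$ and $R$ with $R^T$. The left side is unchanged by \eqref{Overlap}, the prefactor on the right is unchanged by inspection, and $u$ becomes $u^T$. Thus
\begin{equation}
\label{Duality}
Q_n(i;u)=Q_i(n;u^T).
\end{equation}

\section{Structure relations}
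In this section, the relations between neighbouring polynomials are obtained by differentiating \eqref{Gen-P} or multiplying it by a coordinate. The value of $N$ in each polynomial is the sum of its indices. Terms in which an index is negative are omitted.

\subsection{Raising and lowering relations}
The product rule and the identity $x_k=\sum_jR_{jk}(Rx)_j$ give
\[
\pd_kG_i=\sum_j\frac{R_{jk}}{R_{j0}}\,i_j\,G_{i-e_j},\qquad
x_kG_i=\sum_jR_{jk}R_{j0}\,G_{i+e_j}.
\]
Taking the coefficient of $x^n$, one finds for $|i|=N$
\begin{align}
\sqrt{N(n_k+1)}\,P_{n+e_k}(i)&=\sum_j\frac{R_{jk}}{R_{j0}}\,i_j\,P_n(i-e_j),&&|n|=N-1,\\
\sqrt{\frac{n_k}{N+1}}\,P_{n-e_k}(i)&=\sum_jR_{jk}R_{j0}\,P_n(i+e_j),&&|n|=N+1.
\end{align}

\subsection{Recurrence relations and difference equations}
Since $RR^T=1$, one has $\sum_lR_{jl}\pd_l(Rx)^i=i_j(Rx)^{i-e_j}$. Multiplication by $(Rx)_j$ shows that
\[
i_j\,G_i=\sum_{k,l}R_{jk}R_{jl}\,x_k\pd_lG_i.
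\]
In the variables $z$ of Section 3.2, $x_k\pd_l=(R_{0l}/R_{0k})\,z_k\pd_{z_l}$. The coefficient of $\binom{N}{n}z^n$ in $z_k\pd_{z_l}(uz)^i$ is $n_kQ_{n-e_k+e_l}(i;u)$. This yields the recurrence relations
\begin{equation}
i_j\,Q_n(i;u)=\sum_{k,l}\frac{R_{jk}R_{jl}R_{0l}}{R_{0k}}\,n_k\,Q_{n-e_k+e_l}(i;u),
\end{equation}
which \eqref{Duality} turns, as in \cite{GVZ}, into the difference equations
\begin{equation}
n_j\,Q_n(i;u)=\sum_{k,l}\frac{R_{kj}R_{lj}R_{l0}}{R_{k0}}\,i_k\,Q_n(i-e_k+e_l;u).
\end{equation}

\section{Integral representation and addition formula}
The two formulas of this section restate the definitions and are obtained as in \cite{GVZ}. Inserting \eqref{Wave} in \eqref{Overlap} and dividing by $W_i$ gives
\begin{equation}
P_n(i)=\frac{\prod_jR_{j0}^{-i_j}}{2^N\pi^{(d+1)/2}\sqrt{N!\,n!}}\int_{\mathbb{R}^{d+1}}e^{-x\cdot x}H_i(x)H_n(R^Tx)\,dx.
\end{equation}
With a superscript indicating the rotation, the group law $U(RS)=U(R)U(S)$ reads
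\begin{equation}
W_i^{(RS)}P_n^{(RS)}(i)=W_i^{(R)}\sum_{|m|=N}W_m^{(S)}P_m^{(R)}(i)P_n^{(S)}(m).
\end{equation}

\section{Plane rotations and the Krawtchouk--Tratnik polynomials}
In this section, the product formula of Tratnik is derived from \eqref{Def-Q} for every $d$. The case $d=2$ is treated in \cite{GVZ} through recurrence relations and the addition formula. The matrix \eqref{Tratnik-u} below is given in \cite{Iliev}, and an identification for all $d$ by a uniqueness argument is found in \cite{DG}.

\subsection{The univariate polynomials}
With $(a)_r=a(a+1)\cdots(a+r-1)$, let
\[
\kappa_m(a;q;J)=\sum_{r=0}^m\frac{(-m)_r(-a)_r\,(r-J)_{m-r}}{r!\,q^r}.
\]
This is the Krawtchouk polynomial $(-J)_m\,{}_2F_1(-m,-a;-J;1/q)$, written so as to make sense for every integer $J$. For an integer $a\geqslant0$, two applications of the binomial theorem give the identity of formal power series
\begin{equation}
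\label{Gen-1}
(1+t)^{J-a}\Big(1+t-\frac tq\Big)^a=\sum_{r}\frac{(-a)_r}{r!}\Big(\frac tq\Big)^r(1+t)^{J-r}=\sum_{m}\kappa_m(a;q;J)\frac{(-t)^m}{m!}.
\end{equation}

For $k\geqslant1$, let $T_k(\theta)$ be the rotation that sends $e_0$ to $e_0\cos\theta+e_k\sin\theta$, sends $e_k$ to $e_k\cos\theta-e_0\sin\theta$ and fixes the other unit vectors. Suppose that $\sin\theta\cos\theta\neq0$. Put $x_0=1$ and $t=-x_k\tan\theta$ in \eqref{Key}. The components $0$ and $k$ of $T_k(\theta)x$ are $(1+t)\cos\theta$ and $(1+t-t/\sin^2\theta)\sin\theta$, so \eqref{Gen-1} gives, with $J=i_0+i_k$,
\begin{equation}
\ME{i}{U(T_k(\theta))}{n}=\sqrt{\frac{n_0!}{i_0!\,i_k!\,n_k!}}\,\cos^J\theta\,\tan^{i_k+n_k}\theta\;\kappa_{n_k}(i_k;\sin^2\theta;J)\prod_{j\neq0,k}\delta_{i_jn_j}.
\end{equation}

\subsection{The special rotations}
Suppose that all the $p_j=R_{j0}^2$ are positive and that
\begin{equation}
\label{Zeros}
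R_{jk}=0\qquad\text{for }1\leqslant j<k\leqslant d.
\end{equation}
For $d=2$ this is the condition $R_{12}=0$ of \cite{GVZ}. Put $q_k=p_k/(1-p_1-\cdots-p_{k-1})$. The product $T_d(\theta_d)\cdots T_1(\theta_1)$ with $0<\theta_k<\pi/2$ satisfies \eqref{Zeros} and has $q_k=\sin^2\theta_k$, so every positive probability vector occurs.

Fix $k\geqslant1$ and let $I=\{0,k+1,\ldots,d\}$. By \eqref{Zeros}, the columns $k+1,\ldots,d$ of $R$ span a hyperplane of $\mathbb{R}^I$. The restrictions to $I$ of the columns $0$ and $k$ are both normal to it, so $R_{jk}=cR_{j0}$ for all $j\in I$ and some $c$. The orthogonality of these two columns reads $R_{kk}R_{k0}=-c\sum_{j\in I}p_j$. Since column $k$ is not zero, $c\neq0$. Hence assertion (c) applies, with $u_{jk}=R_{jk}/(cR_{j0})$, that is,
\begin{equation}
\label{Tratnik-u}
u_{jk}=0\quad(1\leqslant j<k),\qquad u_{kk}=1-\frac1{q_k},\qquad u_{jk}=1\quad(j\in I).
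\end{equation}

\subsection{The product formula}
Put $z_0=1$, $s_k=z_0+\cdots+z_k$ and
\[
J_k=N-\sum_{1\leqslant j<k}i_j-\sum_{j>k}n_j,\qquad
F_k=s_k^{J_k-i_k}\prod_{j=1}^k\Big(s_j-\frac{z_j}{q_j}\Big)^{i_j}\qquad(1\leqslant k\leqslant d),
\]
with $F_0=1$. By \eqref{Tratnik-u}, $(uz)^i=F_d$. In the power series $F_k$, the variable $z_k$ occurs only in $s_k^{J_k-i_k}(s_k-z_k/q_k)^{i_k}$. Apply \eqref{Gen-1} to this factor with $t=z_k/s_{k-1}$. Since $J_k-n_k=J_{k-1}-i_{k-1}$ for $k\geqslant2$ and $s_0=1$, the coefficient of $z_k^{n_k}$ in $F_k$ is
\[
\frac{(-1)^{n_k}}{n_k!}\,\kappa_{n_k}(i_k;q_k;J_k)\,F_{k-1}.
\]
Using this for $k=d,\ldots,1$ and dividing by $\binom{N}{n}$, one obtains
\begin{equation}
Q_n(i;u)=\frac{1}{(-N)_{n_1+\cdots+n_d}}\prod_{k=1}^d\kappa_{n_k}(i_k;q_k;J_k).
\end{equation}
These are the Krawtchouk--Tratnik polynomials. For $d=2$ the product is
\[
\kappa_{n_1}(i_1;p_1;N-n_2)\;\kappa_{n_2}\Big(i_2;\frac{p_2}{1-p_1};N-i_1\Big),
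\]
in agreement with \cite{GVZ}.

\section{Conclusion}
The identification of the rotation matrix elements with the multivariate Krawtchouk polynomials has been reduced to \eqref{Key}, the leading term of the expansion of a rotated wavefunction. The value of this identity at one point is the amplitude, and a rescaling of its variables is the generating function of Griffiths. The number of variables plays no role. The condition $\det R=1$ is needed only to write $U(R)$ in the form \eqref{Exp}, so with the definition \eqref{Rep} the theorem holds on all of $O(d+1)$.

\appendix
\section{Relation with the parameters of Griffiths}
It is checked here that rotations give exactly the real systems of Griffiths in the normalization \eqref{Def-Q}. Such a system is specified by a positive probability vector $p$ and a real matrix $u$ satisfying
\begin{equation}
\label{Condition}
u_{j0}=u_{0k}=1,\qquad\sum_jp_ju_{jk}u_{jl}=h_k\delta_{kl}
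\end{equation}
for some $h_k>0$. The matrix $u$ of \eqref{P-Q} satisfies \eqref{Condition} with $p_j=R_{j0}^2$ and $h_k=R_{00}^2/R_{0k}^2$. Conversely, given \eqref{Condition}, the matrix $R_{jk}=u_{jk}\sqrt{p_j/h_k}$ is orthogonal and returns $p$ and $u$ through (a) and \eqref{P-Q}. If its determinant is $-1$, changing the sign of one column gives a rotation with the same $p$ and $u$.

\end{document}
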